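\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Central Limit Theorems for Likelihood Ratio Tests of Arbitrary Linear Hypotheses on High-Dimensional Normal Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Consider a sample of size $n$ from $N_p(\mu,\Sigma)$ and a hypothesis that places $f$ linear constraints on the natural parameter $(\Sigma^{-1}\mu,\Sigma^{-1})$. This class contains the classical hypotheses of multivariate analysis and all Gaussian graphical models. For most of its members there is no formula for the moments of the likelihood ratio. We prove that, given the statistic which is sufficient under the hypothesis, the standardized log-likelihood ratio is within $C\min(f,n-p)^{-1/4}$ of $N(0,1)$ in total variation. The constant is absolute, and the bound holds for every hypothesis, every value of the conditioning statistic and every parameter, null or not. A version for several samples is included. For homogeneous constraints it follows that a rescaled chi-square law is valid as soon as $n-p\to\infty$. Examples show that the conditions on $f$ and $n-p$ cannot be dropped, and that the theorem is false without conditioning. The proof rests on a normal approximation for densities with a self-concordant potential, in which the dimension plays no role.
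\end{abstract}

\noindent\textbf{Keywords:} Likelihood ratio test, central limit theorem, high-dimensional data, Wilks' theorem, Gaussian graphical model, conditional inference, self-concordant function, Stein's method.

\noindent\textbf{AMS Subject Classification:} Primary 62H15; secondary 62H10, 60F05.

\section{Introduction}\label{intro}

The usefulness of the theorem of Wilks (1938) lies in its generality: one limit law serves for the likelihood ratio test (LRT) of every regular hypothesis. This law fails when the dimension $p$ is comparable to the sample size $n$. Its replacements for normal populations have been found one hypothesis at a time.

Bai et al.\ (2009) and Jiang et al.\ (2012) obtain normal limits for two tests on covariance matrices. Jiang and Yang (2013) prove central limit theorems (CLTs) for six classical LRTs when $p/n\to y\in(0,1]$, and ask about the behavior under alternatives. Jiang and Qi (2015), Qi et al.\ (2019) and Dette and D\"ornemann (2020) widen the range of dimensions and the number of blocks or groups. Chen and Jiang (2018) and Zhao (2026) treat alternatives for some of the tests, and He et al.\ (2021) find where the chi-square approximation breaks down for each of them. These papers use an explicit expression for the statistic in terms of determinants and traces, usually together with a product formula for its moments.

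Such expressions are exceptional. The hypothesis that a prescribed set of entries of $\Sigma^{-1}$ vanishes, which is the covariance selection model of Dempster (1972), already lacks one unless the associated graph is decomposable. See Porteous (1989) for the decomposable case and Lauritzen (1996) for background. General results such as Portnoy (1988) need the number of parameters to be small relative to $n$, whereas a normal model has $p(p+3)/2$ parameters. A rescaled chi-square limit in the proportional regime is known for logistic regression with Gaussian design and a fixed number of constraints (Sur et al., 2019).

For graphical models, Davison et al.\ (2014), Huang et al.\ (2022) and Di Caterina et al.\ (2021) replace the LRT by a directional test, and Lin et al.\ (2023) calibrate tests by simulation. All of these condition on the statistic that is sufficient under the null, and we do the same. To our knowledge, no limit law has been available for the LRT of a general graph, or a general linear hypothesis, when $p$ is proportional to $n$.

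In this paper we prove one CLT for all linear hypotheses.
\begin{itemize}
\item In Section \ref{s21} we consider any number of normal samples and any affine subspace of their natural parameters. For one sample, the LRT statistic is conditionally normal whenever $f\to\infty$ and $n-p\to\infty$, under the null and under every alternative. Nothing is assumed about the constraints or the eigenvalues of $\Sigma$. The proof is in Section \ref{p1}.
\item In Section \ref{s22} we specialize to graphical and other homogeneous models. A rescaled chi-square law holds for all $f$ when $n-p\to\infty$. We also give a range in which the rescaling is explicit and one in which it is not needed. The proofs are in Section \ref{p23}.
\item In Section \ref{s23} we state the probabilistic result behind these theorems. If $V$ is self-concordant and $X$ has density proportional to $e^{-\beta V}$, then every linear function of $X$ is nearly normal once $\beta$ is large, in any dimension. So is $V(X)$ if the dimension is also large. The proof is in Section \ref{p4}.
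\item In Section \ref{examples} we show that the conditions are needed. In particular, there is a linear hypothesis with $p/n\to1/2$ whose LRT statistic is not asymptotically normal unconditionally.
\end{itemize}

The rest of the paper is arranged as follows. Section \ref{main} contains the statements, Section \ref{examples} the examples and Section \ref{disc} a discussion with open problems. The proofs are in Section \ref{proofs}, and a regularity lemma is proved in the Appendix.

\section{Main Results}\label{main}

Throughout, $C$ and $c$ are positive absolute constants which may change from line to line, unless a dependence is indicated. We write $\dtv$ for the total variation distance, $d_{\rm K}$ for the Kolmogorov distance and $\Phi$ for the standard normal distribution function.

\subsection{Testing an Arbitrary Linear Hypothesis}\label{s21}

For $1\le i\le k$, let $x_{i1},\dots,x_{in_i}$ be i.i.d.\ $N_p(\mu_i,\Sigma_i)$, the $k$ samples being independent. Put
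\[
\bar x_i=\frac1{n_i}\sum_jx_{ij},\qquad S_i=\frac1{n_i}\sum_j(x_{ij}-\bar x_i)(x_{ij}-\bar x_i)' .
\]
The natural parameter and the canonical statistic are
\[
\theta=(\Sigma_i^{-1}\mu_i,\ \Sigma_i^{-1})_{i\le k},\qquad
Y=\Big(\sum_jx_{ij},\ -\frac12\sum_jx_{ij}x_{ij}'\Big)_{i\le k}.
\]
Both lie in $(\R^p\times{\rm Sym}_p)^k$, where ${\rm Sym}_p$ is the space of symmetric matrices with the trace inner product. Let $\mathcal H=\theta_0+L$ be an affine subspace of codimension $f\ge1$ which meets the parameter space. We test
\begin{equation}\label{hyp}
H_0:\ \theta\in\mathcal H\qquad\text{vs}\qquad H_a:\ \theta\notin\mathcal H .
\end{equation}
Let $\Lambda$ be the likelihood ratio and $D=-2\log\Lambda$. Let $T$ be the orthogonal projection of $Y$ on $L$; it is sufficient under $H_0$. Set
\[
m_\theta(t)=E_\theta(D\mid T=t),\qquad \sigma_\theta^2(t)=\Var_\theta(D\mid T=t).
\]
Conditional laws are always those given by the density (\ref{cond}) below, and $t$ ranges over the values of $T$ that are compatible with positive definite $S_1,\dots,S_k$. Under $H_0$ the two functions do not depend on $\theta$, and we denote them by $m_0(t)$ and $\sigma_0^2(t)$. Finally, let
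\[
\nu_i=n_i-p-2,\qquad \nu=\min_i\nu_i,\qquad \omega_+=\max_i\frac{n_i}{\nu_i},\qquad \omega_-=\min_i\frac{n_i}{\nu_i}.
\]

\begin{theorem}\label{t1}
Assume $\nu\ge1$. For every $\mathcal H$, every $t$ and every parameter $\theta$, in $\mathcal H$ or not, the conditional law of $Z=(D-m_\theta(t))/\sigma_\theta(t)$ given $T=t$ satisfies
\begin{equation}\label{b1}
\dtv\big(Z,N(0,1)\big)\le C\Big[\nu^{-1/4}+\Big(\frac{\omega_+}{\sigma_\theta(t)}\Big)^{1/2}\Big]
\end{equation}
and
\begin{equation}\label{b2}
\dtv\big(Z,N(0,1)\big)\le\Delta:=C\Big(\frac{\omega_+}{\omega_-}\Big)^{1/2}\min(f,\nu)^{-1/4}.
\end{equation}
In particular, for one sample the distance is at most $C\min(f,n-p)^{-1/4}$.
\end{theorem}

The constant does not depend on the number of samples. The ratio $\omega_+/\omega_-$ equals one for equal sample sizes, and is bounded if $\max_ip/n_i$ stays away from one. The following consequence is immediate.

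\begin{coro}\label{c1}
Let $z_\alpha=\Phi^{-1}(1-\alpha)$, and reject $H_0$ when $D>m_0(T)+z_\alpha\sigma_0(T)$. The rejection probability is within $\Delta$ of $\alpha$ at every $\theta\in\mathcal H$. For every $\theta$ and $t$,
\[
\Big|P_\theta(\text{reject}\mid T=t)-\Phi\Big(\frac{m_\theta(t)-m_0(t)-z_\alpha\sigma_0(t)}{\sigma_\theta(t)}\Big)\Big|\le\Delta .
\]
\end{coro}

In general $m_0$ and $\sigma_0$ have no closed form. They are moments under a known log-concave density, which can be sampled in polynomial time (Lov\'asz and Vempala, 2007). A fixed number of draws is enough at any level $\alpha$. Indeed, let $D_1,\dots,D_B$, $B\ge2$, be independent draws from the conditional null law, with sample mean $\bar D$ and sample standard deviation $s$. By (\ref{b2}), the null law of $(D-\bar D)/(s\sqrt{1+1/B})$ is within $(B+1)\Delta$ of Student's $t_{B-1}$ in total variation.

The six hypotheses of Jiang and Yang (2013) are of the form (\ref{hyp}). They are sphericity, independence of blocks, equality of distributions, equality of covariance matrices, specified mean and covariance, and complete independence. In each case the null law of $D$ is free of the parameters and $T$ is complete, so $D$ is independent of $T$ by Basu's theorem. Thus conditioning has no effect there. In the regime of that paper $\sigma_0\ge{\rm const}\cdot p$ and $\omega_+=O(p/\nu)$, so (\ref{b1}) gives the rate $\nu^{-1/4}$ in total variation. (Bartlett's modification of the fourth test only changes the weights $n_i$ in (\ref{Dform}) to $n_i-1$.) Their theorems also allow $n-p$ to stay bounded. Section \ref{examples} shows that no theorem for all linear hypotheses can do so.

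\subsection{Testing Graphical and Other Homogeneous Models}\label{s22}

Now let $k=1$, so that $\nu=n-p-2$. Call $\mathcal H$ \emph{homogeneous} if it is a linear subspace. The main example is a graphical model with unrestricted mean. There $f$ is the number of missing edges, and $T$ is equivalent to $\bar x$ together with the entries of $S$ on the diagonal and on the edges. Models with equality constraints on the entries of $\Sigma^{-1}$ (H{\o}jsgaard and Lauritzen, 2008) are also homogeneous.

In the next two theorems, $p$, $\mathcal H$, $\theta$ and $t$ may depend on $n$ in any way. For real $b>0$, $\chi_b^2$ denotes the gamma law with shape $b/2$ and scale $2$.

\begin{theorem}\label{t2}
Let $\mathcal H$ be homogeneous and assume $n-p\to\infty$. Put $a=\sigma_0^2(t)/(2m_0(t))$ and $b=2m_0^2(t)/\sigma_0^2(t)$. Then, under $H_0$ and given $T=t$,
\[
d_{\rm K}(D,\ a\chi^2_b)\to0 .
\]
\end{theorem}

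There is no condition on $f$ here. When $f$ is not too large, $a$ and $b$ can be replaced by explicit numbers.

\begin{theorem}\label{t3}
Let $\mathcal H$ be homogeneous. The following hold under $H_0$, both given $T=t$ and unconditionally.

(i) If $\sqrt f\,\min(f,p)=o(n-p)$, then $d_{\rm K}\big(\frac{n-p-2}{n}D,\ \chi_f^2\big)\to0$.

(ii) If $p\sqrt f=o(n)$, then $d_{\rm K}(D,\chi^2_f)\to0$.
\end{theorem}

For instance, any graph with $o((n-p)^{2/3})$ missing edges can be tested by (i), even if $p/n\to1$. The condition in (ii) reads $p=o(n^{2/3})$ when $f\asymp p$ and $p=o(n^{1/2})$ when $f\asymp p^2$. These are the boundaries that He et al.\ (2021) show to be necessary and sufficient for the classical tests on means and on covariance matrices, respectively.

\subsection{Normal Approximation under a Self-Concordant Potential}\label{s23}

Let $\Omega\subset\R^d$ be open and convex. We call $V\in C^\infty(\Omega)$ \emph{self-concordant} if its sublevel sets are compact, its Hessian $V''$ is positive definite, and
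\[
|V'''(x)[h,h,h]|\le2\big(V''(x)[h,h]\big)^{3/2}\qquad(x\in\Omega,\ h\in\R^d).
\]
This inequality is due to Nesterov and Nemirovskii (1994). It holds for $-\log\det$ on any affine section of the cone of positive definite matrices. It is preserved by sums with coefficients at least one and by adding linear functions.

\begin{theorem}\label{t4}
Let $V$ be self-concordant, let $\beta\ge1$, and let $X$ have density proportional to $e^{-\beta V}$. Let $F\in C^\infty(\Omega)$ satisfy $-AV''\preceq F''\preceq AV''$ for some $A\geq0$, and assume $0<\sigma^2=\Var F(X)<\infty$. Put
\[
W=\frac{F(X)-EF(X)}{\sigma},\qquad \gamma=\frac1{\sqrt\beta}+\frac A{\beta\sigma}.
\]

(i) $\dtv(W,N(0,1))\le C\sqrt\gamma$.

(ii) If $\gamma\le c$ and $E|W|^3<\infty$, then $|EW^3|\le C\gamma$.

(iii) If $F''\succeq aV''$ for some $a>0$ and $\beta\ge C$, then $\beta^2\sigma^2\ge ca^2\min(d,\beta)$.
\end{theorem}

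Thus every one-dimensional marginal of $X$ is within $C\beta^{-1/4}$ of a normal law, and $V(X)$ is within $C\min(d,\beta)^{-1/4}$. The order in (ii) is optimal, as the gamma law ($V=x-\log x$, $F=x$) shows.

For comparison, the Laplace approximation of the whole law of $X$ typically requires $d^2\ll\beta$ (Katsevich, 2023). In our application $d=f$ may be of order $p^2$, while $\beta=\nu/2$ may grow as slowly as we please. The CLT of Klartag (2007) applies to all log-concave laws, but only to most of their marginals. For linear $F$, the bound $|EW^3|\le2$ for all log-concave laws underlies the entropic barrier of Bubeck and Eldan (2019), and (ii) improves it to $C/\sqrt\beta$ in our setting. Part (i) is a second-order Poincar\'e inequality in the sense of Chatterjee (2009), with the Euclidean metric replaced by $V''$.

\section{Two Examples: Sharpness of the Conditions}\label{examples}

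(1) \emph{The conditions on $f$ and $n-p$.} Take $k=1$ and $H_0:\Sigma^{-1}\mu=0$. This is Hotelling's problem. It is homogeneous, $f=p$, and under $H_0$ the statistic $D$ is independent of $T$ and distributed as
\[
n\log\big(1+\chi_p^2/\chi^2_{n-p}\big)
\]
with independent chi-squares. If $p$ is fixed, the limit is $\chi_p^2$. If $n-p=r$ is fixed, $D/n-\log p$ converges to $-\log\chi^2_r$. So neither $f\to\infty$ nor $n-p\to\infty$ can be dropped from Theorem \ref{t1}.

If $p\asymp n^{2/3}$, then $D$ is asymptotically normal with variance $(2+o(1))p$, and the means of $D$ and $\nu D/n$ are $p+(1+o(1))p^2/(2n)$ and $p-(1+o(1))p^2/(2n)$. Both shifts are of the order of the standard deviation. Hence $o$ cannot be replaced by $O$ in either part of Theorem \ref{t3}.

\medskip
(2) \emph{The need for conditioning.} Take $k=1$, $p=m+2$ and $n=2m$. Leave the mean unrestricted, and let $H_0$ state that
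\begin{equation}\label{bad}
\Sigma^{-1}={\rm diag}(k_1,k_2,K_3),\qquad \tr K_3-m=4(k_1+k_2-2),
\end{equation}
where $k_1,k_2$ are scalars and $K_3$ is an $m\times m$ matrix. Here $f=2m+2$, and $\Sigma=I$ satisfies $H_0$.

\begin{prop}\label{pr}
Let the data be $N_p(0,I)$. There are constants $a_n$ and $c_1>0$ such that $(D-a_n)/n^{3/2}$ converges in distribution to $c_1\min(G_1,G_2)$, where $G_1,G_2$ are independent $N(0,1)$.
\end{prop}

By convergence of types, no deterministic centering and scaling makes this $D$ asymptotically normal, although Theorem \ref{t1} applies with $\Delta=O(n^{-1/4})$.

The example also shows that the alternative in (\ref{hyp}) cannot be an arbitrary linear model. The statistic for testing $\Sigma=I$ within the model (\ref{bad}) is $n(\tr S-\log\det S-p)-D$. The first term has fluctuations of order $n$, so the limit is again non-normal. Conditioning does not help this time, since the sufficient statistic $\bar x$ is independent of $S$.

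\section{Conclusions and Discussions}\label{disc}

We have shown that the asymptotic normality of the classical high-dimensional LRT statistics does not depend on their special algebraic structure. It holds for every linear hypothesis, provided that we condition on $T$. The role of the sample size is played by $n-p$. What is special to the classical problems is that $D$ is independent of $T$ and that its moments are explicit.

Our method is as follows. Given $T$, the statistic $Y$ has a self-concordant potential on a section of the positive definite cone. We construct a Stein kernel for $D$ by solving a Poisson equation in the metric $V''$. The use of such an equation to compute variances goes back to Helffer and Sj\"ostrand (1994). Differentiating an equation twice to bound the Hessian of its solution is familiar from Caffarelli (2000), and Hessian metrics are studied in this connection by Kolesnikov (2014). The difficulty is that the curvature of the metric can be as negative as order $p$, which may be much larger than $\beta$. The main new step is inequality (\ref{key}). In it, every term containing $V'''$ carries two \emph{different} eigenvalue indices, and so can be bounded without reference to the dimension.

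Three problems remain open.
\begin{enumerate}
\item We do not know whether the exponent $1/4$ in Theorem \ref{t1} can be improved to $1/2$, which is the rate for the skewness in Theorem \ref{t4}(ii).
\item Outside the range of Theorem \ref{t3} and the classical cases, our calibration needs numerical values of $m_0$ and $\sigma_0$. Asymptotic formulas for particular families, such as lattices or dense random graphs, would be useful.
\item Section \ref{examples} rules out an unconditional theorem, and a theorem for restricted alternatives, in the class of all linear models. Either might still hold for graphical models.
\end{enumerate}

\section{Proofs}\label{proofs}

We first develop some tools and prove Theorem \ref{t4}. The other theorems are deduced from it.

\subsection{A Preparation}\label{prep}

Let $V$ be self-concordant, let $g=V''$, and let $\pi$ be the probability measure with density proportional to $e^{-\beta V}$. Expectations refer to $\pi$. All derivatives are ordinary partial derivatives, and repeated upper and lower indices are summed. Norms at a point $x$ are computed in linear coordinates in which $g(x)=I$. We write $|\cdot|$ or $|\cdot|_x$ for the resulting Euclidean norm of a vector or tensor, and $\|\cdot\|$ for the Hilbert--Schmidt norm of a matrix.

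We use the following known facts. The first three are in Section 4.1 of Nesterov (2004).
\begin{itemize}
\item[(F1)] $|V'''[h_1,h_2,h_3]|\le2|h_1||h_2||h_3|$.
\item[(F2)] If $r=|y-x|_x<1$, then $y\in\Omega$ and $(1-r)^2g(x)\preceq g(y)\preceq(1-r)^{-2}g(x)$.
\item[(F3)] For $x,y\in\Omega$ and $r=|y-x|_x$, we have $(V'(x)-V'(y))[x-y]\ge r^2/(1+r)$.
\item[(F4)] $\Var H\le\beta^{-1}E|H'|^2$ for smooth $H\in L^2(\pi)$ (Brascamp and Lieb, 1976).
\item[(F5)] $E\ell^2\le C(E|\ell|)^2$ for an affine function $\ell$ of a log-concave vector (Borell, 1974).
\item[(F6)] Suppose that $W$ and $\tau$ are integrable and $E[Wh(W)]=E[\tau h'(W)]$ for all $h\in C^1$ with bounded derivative. Then $\dtv(W,N(0,1))\le2E|\tau-1|$ (Stein's method; see Chapter 3 of Nourdin and Peccati, 2012).
\end{itemize}

Call $V$ \emph{regular} if $\sup_x|V^{(j)}(x)|_x<\infty$ for every $j\ge1$. The values of these suprema will never enter our estimates. The first lemma reduces everything to regular potentials.

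\begin{lemma}\label{approx}
Assume $\min V=0$. For $J>0$ put $\Omega_J=\{V<J\}$, $V_J=4(V-\log(J-V))$ and $\beta_J=\beta/4$. Then $V_J$ is self-concordant and regular on $\Omega_J$, and $V_J''\succeq4V''$. For $F\in C^\infty(\Omega)$, the function $F$ and each of its derivatives are bounded on $\Omega_J$ in the norms given by $V_J''$. The measures $\pi_J\propto e^{-\beta_JV_J}$ converge to $\pi$ in total variation, and $\int H\,d\pi_J\to\int H\,d\pi$ for $H\in L^1(\pi)$.
\end{lemma}

\noindent\textbf{Proof.} Put $s=J-V$ and $U=V-\log s$, and differentiate along a fixed direction $h$. Then $U''=a^2+b^2$, where $a^2=(1+1/s)V''$ and $b=|V'|/s$. Also
\[
|U'''|=\Big|\Big(1+\frac1s\Big)V'''+\frac{3V''V'}{s^2}+\frac{2V'^3}{s^3}\Big|\le2a^3+3a^2b+2b^3\le4(a^2+b^2)^{3/2}.
\]
So $V_J=4U$ is self-concordant.

The closure of $\Omega_J$ is a compact subset of $\Omega$. On it, all derivatives of $V$ and $F$ are bounded and $V''$ is uniformly positive definite. This gives the claim about $F$. It also gives $|V^{(i)}[h,\dots,h]|/s\le C_{i,J}(U'')^{i/2}$ for $i\ge2$, and the same bound holds for $i=1$ since $b^2\le U''$. Each derivative of $\log s$ is a linear combination of products of the factors $V^{(i)}/s$. Hence $V_J$ is regular.

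Finally, the density of $\pi_J$ is proportional to $(1-V/J)_+^\beta e^{-\beta V}$, which increases to $e^{-\beta V}$. \qed

For the rest of this subsection $V$ is regular. For a vector field $\xi$, let $\nabla\xi=(\partial_j\xi^i)$ be its Jacobian matrix and put
\[
\delta\xi=-\dv\xi+\beta V'[\xi].
\]
If $\xi$ is $C^1$ and $|\xi|$ and $\delta\xi$ are integrable, then $E\delta\xi=0$. To see this, multiply $\xi$ by a cutoff $\chi(V/r)$, whose derivative has norm $O(1/r)$, and let $r\to\infty$. Since $\delta(H\xi)=H\delta\xi-H'[\xi]$, we obtain
\begin{equation}\label{ibp}
E[H\,\delta\xi]=E\,H'[\xi]
\end{equation}
whenever $H|\xi|$, $H\delta\xi$ and $H'[\xi]$ are integrable. Direct differentiation gives
\begin{equation}\label{comm}
(\delta\xi)'[\eta]=\delta\big((\nabla\xi)\eta\big)+\tr(\nabla\xi\nabla\eta)+\beta g(\xi,\eta).
\end{equation}

Call a smooth tensor field \emph{tame} if its norm, and the norm of each of its derivatives, lie in $L^q(\pi)$ for all $q<\infty$. The fields $V'$, $g$ and $g^{-1}$ are tame. So are sums, products, contractions and derivatives of tame fields. For tame $\xi$ and $\eta$, (\ref{ibp}) and (\ref{comm}) give
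\begin{equation}\label{iso}
E[\delta\xi\,\delta\eta]=E\big[\beta g(\xi,\eta)+\tr(\nabla\xi\nabla\eta)\big].
\end{equation}

\begin{lemma}\label{poisson}
For every tame function $H$ there is a tame vector field $\eta$ such that $\delta\eta=H-EH$ and $g\nabla\eta$ is symmetric. It satisfies
\begin{equation}\label{energy}
E\big[\beta|\eta|^2+\|\nabla\eta\|^2\big]=\Var H .
\end{equation}
\end{lemma}

This is proved in the Appendix. We call $\eta$ the \emph{field of $H$}. In coordinates with $g(x)=I$, the matrix $\nabla\eta(x)$ is symmetric.

Let $F$ be tame, let $\varphi$ be its field, and put $N=\nabla\varphi$. Write $\varphi^i_{jk}=\partial_j\partial_k\varphi^i$, $F_{jk}=\partial_j\partial_kF$ and $V_{ijk}=\partial_i\partial_j\partial_kV$. For a vector field $\xi$, let $N_\xi$ be the matrix with entries $(N_\xi)^i_j=\varphi^i_{jk}\xi^k$. Then $\nabla(N\xi)=N_\xi+N\nabla\xi$.

\begin{lemma}\label{ident}
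For tame $\Xi=(\Xi^{jk})$, $\xi$ and $\eta$,
\begin{align}
E\big[\varphi^i_{jk}\partial_i\Xi^{jk}+2\beta(gN)_{jk}\Xi^{jk}\big]&=E\big[(F_{jk}-\beta V_{ijk}\varphi^i)\Xi^{jk}\big],\label{two}\\
E\big[\tr(N_\eta\nabla\xi)+\tr(N_\xi\nabla\eta)+2\beta g(N\xi,\eta)\big]&=E\big[F''[\xi,\eta]-\beta V'''[\varphi,\xi,\eta]\big].\label{twob}
\end{align}
Moreover, at a given point choose linear coordinates in which $g=I$ and $N={\rm diag}(\lambda_1,\dots,\lambda_d)$. Then, at that point and without summation,
\begin{equation}\label{sym}
\varphi^i_{jk}=R_{ijk}+\lambda_iV_{ijk},
\end{equation}
where $R_{ijk}$ is symmetric in all three indices.
\end{lemma}

\noindent\textbf{Proof.} Differentiate $\delta\varphi=F-EF$ twice. Since $gN$ is symmetric, this gives
\[
\delta(\partial_j\partial_k\varphi)+2\beta(gN)_{jk}+\beta V_{ijk}\varphi^i=F_{jk}.
\]
Multiply by $\Xi^{jk}$, sum, and use $E\delta(\Xi^{jk}\partial_j\partial_k\varphi)=0$. This proves (\ref{two}). The choice $\Xi^{jk}=\xi^j\eta^k$ gives (\ref{twob}).

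At the given point, $\partial_k(gN)_{ij}=\varphi^i_{jk}+\lambda_jV_{ijk}$, and this is symmetric in $i,j$. Subtracting $(\lambda_i+\lambda_j)V_{ijk}$ shows that $R_{ijk}=\varphi^i_{jk}-\lambda_iV_{ijk}$ is symmetric in $i,j$. It is clearly symmetric in $j,k$. \qed

\subsection{Proof of Theorem \ref{t4}}\label{p4}

\noindent\textbf{Proof of (i) and (ii).} In Lemma \ref{approx} we may replace $(V,\beta,A)$ by $(V_J,\beta/4,A/4)$, which leaves $A/\beta$ unchanged. The law and the relevant moments of $F$ converge as $J\to\infty$. So we may assume that $V$ is regular and $F$ is tame. We may also assume that $EF=0$, that $\sigma=1$, and that $\gamma$ is smaller than a suitable absolute constant, since (i) is trivial otherwise.

Put $\varepsilon=A/\beta$, so that $\gamma=\beta^{-1/2}+\varepsilon$ and $|F''[h_1,h_2]|\le\beta\varepsilon|h_1||h_2|$. Let $\varphi$ be the field of $F$, let $N=\nabla\varphi$, and define
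\[
\tau=F'[\varphi],\quad \zeta=N\varphi,\quad \rho=|\varphi|^2,\quad w=\tr N^2,\quad q=\tr N^4,\quad G=\beta\rho+w .
\]
By (\ref{ibp}), $E[Fh(F)]=E[\tau h'(F)]$ for $h$ as in (F6). In particular $E\tau=1$, and by (F6) it suffices for (i) to show that $\Var\tau\le C\gamma$. By (\ref{energy}), $EG=1$. Put
\[
\kappa=EG^2\in[1,\infty).
\]
We bound everything in terms of $\kappa$, and then show that $\kappa\le4$. Pointwise computations are made in the coordinates of Lemma \ref{ident}, with explicit sums. Let
\[
\mathcal E=\sum_{i,j,k}\lambda_i^2R_{ijk}^2 .
\]
This is a contraction of $N^2$ with two copies of $R$, so it does not depend on the choice of those coordinates.

\medskip\noindent\emph{Step 1.} We show that
\begin{equation}\label{s1}
Eq\le C\kappa\gamma^2\qquad\text{and}\qquad E\mathcal E\le C\kappa\beta\gamma^2 .
\end{equation}
Take $\Xi=N^3g^{-1}$ in (\ref{two}), and let $h_{jk}=\lambda_j^2+\lambda_j\lambda_k+\lambda_k^2$. The derivative $\partial_i$ of the $(j,k)$ entry of $g^{-1}$ is $-V_{ijk}$. So (\ref{sym}) gives
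\[
\partial_i\Xi^{jk}=h_{jk}\varphi^j_{ik}-\lambda_j^3V_{ijk}=h_{jk}R_{ijk}+\lambda_j\lambda_k(\lambda_j+\lambda_k)V_{ijk}.
\]
Multiply by (\ref{sym}), sum, and use the symmetry of $R_{ijk}$ and $V_{ijk}$. We get
\[
\sum\varphi^i_{jk}\partial_i\Xi^{jk}=\sum h_{jk}R_{ijk}^2+\sum(4\lambda_i^2\lambda_j+\lambda_i\lambda_j\lambda_k)R_{ijk}V_{ijk}+2\sum\lambda_i^2\lambda_j\lambda_kV_{ijk}^2 .
\]
The first sum is at least $\mathcal E$, because $h_{jk}\ge(\lambda_j^2+\lambda_k^2)/2$. Let $\mathcal T=\sum\lambda_i^2\lambda_j^2V_{ijk}^2$. By the Cauchy--Schwarz inequality, the other two terms are at least $-5\sqrt{\mathcal E\mathcal T}$ and $-2\mathcal T$. By (F1), $\sum_kV_{ijk}^2\le4$ for each pair $i,j$, so $\mathcal T\le4w^2$. Therefore
\begin{equation}\label{key}
\sum\varphi^i_{jk}\partial_i\Xi^{jk}\ \ge\ \mathcal E-5\sqrt{\mathcal E\mathcal T}-2\mathcal T\ \ge\ \tfrac12\mathcal E-58w^2 .
\end{equation}
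The other term on the left of (\ref{two}) is $2\beta q$. The integrand on the right is at most
\[
\beta(\varepsilon+2\sqrt\rho)\sum_j|\lambda_j|^3\le\beta(\varepsilon+2\sqrt\rho)\sqrt{wq}\le\beta q+\tfrac12\beta\varepsilon^2w+2\beta\rho w .
\]
Since $Ew\le1$ and $58w^2+2\beta\rho w\le58G^2$, we obtain $\beta Eq+\frac12E\mathcal E\le58\kappa+\frac12\beta\varepsilon^2$. This gives (\ref{s1}).

\medskip\noindent\emph{Step 2.} We show that
\begin{equation}\label{s2}
E\big[\beta|\zeta|^2+q+\|N_\varphi\|^2\big]\le C\kappa\gamma .
\end{equation}
Take $\xi=\varphi$ and $\eta=\zeta$ in (\ref{twob}). Since $\nabla\zeta=N_\varphi+N^2$,
\begin{equation}\label{s2a}
E\big[\tr(N_\zeta N)+\tr N_\varphi^2+\tr(N_\varphi N^2)+2\beta|\zeta|^2\big]=E\big[F''[\varphi,\zeta]-\beta V'''[\varphi,\varphi,\zeta]\big].
\end{equation}
We estimate the terms in turn. Let $P$ be the matrix $V'''[\varphi,\cdot,\cdot]$, whose operator norm is at most $2\sqrt\rho$. By (\ref{sym}), $N_\varphi-N_\varphi^{\top}=NP-PN$. Hence
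\[
\tr N_\varphi^2=\|N_\varphi\|^2-\tfrac12\|NP-PN\|^2\ge\|N_\varphi\|^2-8w\rho .
\]
Next, $|\tr(N_\varphi N^2)|\le\frac12\|N_\varphi\|^2+\frac12q$. By (\ref{sym}), (F1) and the Cauchy--Schwarz inequality,
\[
|\tr(N_\zeta N)|=\Big|\sum_{i,k}(\lambda_i\varphi^k)(\lambda_kR_{iik})+\sum_{i,k}\lambda_i^2V_{iik}\zeta^k\Big|\le\sqrt{w\rho\,\mathcal E}+2w|\zeta| .
\]
The integrand on the right of (\ref{s2a}) is at most $(\beta\varepsilon\sqrt\rho+2\beta\rho)|\zeta|$. Thus
\[
E\big[\tfrac12\|N_\varphi\|^2+2\beta|\zeta|^2\big]\le E\big[8w\rho+\tfrac12q+\sqrt{w\rho\,\mathcal E}+(2G+\beta\varepsilon\sqrt\rho)|\zeta|\big].
\]
Now $(2G+\beta\varepsilon\sqrt\rho)|\zeta|\le\beta|\zeta|^2+2G^2/\beta+\frac12\beta\varepsilon^2\rho$. Also $E\beta\rho\le1$ and $E[w\rho]\le\kappa/\beta$. By (\ref{s1}),
\[
E\sqrt{w\rho\,\mathcal E}\le(\kappa/\beta)^{1/2}(E\mathcal E)^{1/2}\le C\kappa\gamma .
\]
These bounds and (\ref{s1}) prove (\ref{s2}).

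\medskip\noindent\emph{Step 3.} We show that
\begin{equation}\label{s3}
\Var\tau\le C\kappa\gamma .
\end{equation}
Let $H$ be tame, with field $\eta$, and put $M=\nabla\eta$. By (\ref{ibp}),
\[
\Cov(\tau,H)=E\,\tau'[\eta]=E\big[F''[\varphi,\eta]+F'[N\eta]\big].
\]
By (\ref{ibp}) and (\ref{iso}),
\[
E\,F'[N\eta]=E[\delta\varphi\,\delta(N\eta)]=E\big[\beta g(\zeta,\eta)+\tr(NN_\eta)+\tr(N^2M)\big].
\]
Eliminate $E\tr(NN_\eta)$ by (\ref{twob}) with $\xi=\varphi$. The result is
\begin{equation}\label{cov}
\Cov(\tau,H)=E\big[2F''[\varphi,\eta]-\beta g(\zeta,\eta)-\beta V'''[\varphi,\varphi,\eta]+\tr\big((N^2-N_\varphi)M\big)\big].
\end{equation}
Take $H=\tau$, and apply the Cauchy--Schwarz inequality together with (\ref{energy}). This gives
\[
\Var\tau\le E\big[\beta(2\varepsilon\sqrt\rho+|\zeta|+2\rho)^2+(\sqrt q+\|N_\varphi\|)^2\big].
\]
Since $E\beta\rho\le1$ and $E\beta\rho^2\le\kappa/\beta$, (\ref{s3}) follows from (\ref{s2}).

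\medskip\noindent\emph{Step 4.} Identity (\ref{comm}) with $\xi=\eta=\varphi$ says that $\tau=G+\delta\zeta$. By (\ref{iso}) and (\ref{s2}),
\[
E(\delta\zeta)^2=E\big[\beta|\zeta|^2+\tr(N_\varphi+N^2)^2\big]\le C\kappa\gamma .
\]
Together with $E\tau=1$ and (\ref{s3}), this yields $\sqrt\kappa\le1+C\sqrt{\kappa\gamma}$. Since $\kappa$ is finite and $\gamma$ is small, $\kappa\le4$. Now (\ref{s3}) and (F6) prove (i).

For (ii), note that $EF^3=2\Cov(\tau,F)$ by (\ref{ibp}). Use (\ref{cov}) with $H=F$, and (\ref{twob}) with $\xi=\eta=\varphi$. We get
\[
EF^3=E\big[3F''[\varphi,\varphi]-\beta V'''[\varphi,\varphi,\varphi]+2\tr N^3\big].
\]
By (\ref{s1}), its absolute value is at most $3\varepsilon+2\beta^{-1/2}\kappa^{3/4}+2(Eq)^{1/2}\le C\gamma$. \qed

\noindent\textbf{Proof of (iii).} We work with $(V_J,\beta_J,\pi_J)$ from Lemma \ref{approx}. Let $b_J$ be the mean of $\pi_J$, and put
\[
\xi=x-b_J,\qquad y=V_J'(x)[\xi],\qquad \ell=V_J'(b_J)[\xi],\qquad z^2=V_J''(x)[\xi,\xi].
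\]
Then $\delta\xi=\beta_Jy-d$. The quantities $y$ and $z$ are $O(1/s)$, where $s=J-V$, while the density is $O(s^\beta)$. So (\ref{ibp}) applies with $H=1$, $H=F$ and $H=\delta\xi$. Using (\ref{comm}),
\[
E_Jy=d/\beta_J,\qquad E_J(\delta\xi)^2=\beta_J^2\Var_Jy=d+\beta_JE_Jz^2 .
\]
By (F3), $y-\ell\ge z^2/(1+z)$, which implies $z^2\le2(y-\ell)+(y-\ell)^2$. As $\ell\le y$ and $E_J\ell=0$, we have $E_J|\ell|\le2E_J|y|$. Then (F5) gives $E_J\ell^2\le CE_Jy^2$. Hence
\[
\beta_J^2\Var_Jy\le3d+C\beta_J\Var_Jy+Cd^2/\beta_J .
\]
For $\beta\ge C$ it follows that $E_J(\delta\xi)^2\le C(d+d^2/\beta)$.

On the other hand, since $E_J\xi=0$ and $F''\succeq aV''$,
\[
\Cov_J(F,\delta\xi)=E_J\big(F'(x)-F'(b_J)\big)[\xi]\ge aE_J\big(V'(x)-V'(b_J)\big)[x-b_J].
\]
The last integrand is nonnegative, and $b_J\to b=EX$. By Fatou's lemma, the lower limit of the right side is at least $aE\,V'(X)[X-b]$. This equals $ad/\beta$, by integration by parts along rays from $b$. The Cauchy--Schwarz inequality now gives
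\[
\sigma^2\ge\frac{ca^2d^2/\beta^2}{d+d^2/\beta}\ge\frac{ca^2\min(d,\beta)}{2\beta^2}.
\]
\qed

\subsection{Proof of Theorem \ref{t1}}\label{p1}

We may assume that $\nu$ is large, since the bounds are trivial otherwise. Put
\[
M_i=\begin{pmatrix}1&\bar x_i'\\ \bar x_i&n_i^{-1}\sum_jx_{ij}x_{ij}'\end{pmatrix},\qquad U_i=-\log\det M_i=-\log\det S_i .
\]
The map $Y\mapsto(M_1,\dots,M_k)$ is affine and injective. The vector $\bar x_i$ is normal and independent of the Wishart matrix $n_iS_i$, which has $n_i-1$ degrees of freedom. The change of variables from $(\bar x_i,S_i)_{i\le k}$ to $Y$ has constant Jacobian. Hence, given $T=t$, the statistic $Y$ has density proportional to
\begin{equation}\label{cond}
\exp\Big\{-\frac12\sum_i\nu_iU_i(y)+\langle\theta,y\rangle\Big\}
\end{equation}
on the set $\Omega_t$ of all $y$ with projection $t$ on $L$ and with all $M_i$ positive definite. This set is convex and is open in an affine space of dimension $f$.

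Write (\ref{cond}) as $e^{-\beta V}$, with
\[
\beta=\nu/2,\qquad V=\sum_i\frac{\nu_i}\nu U_i-\frac{\langle\theta,y\rangle}\beta .
\]
Up to a constant,
\[
-\langle\theta,y\rangle=\sum_i\frac{n_i}2\Big[\tr(\Sigma_i^{-1}S_i)+(\bar x_i-\mu_i)'\Sigma_i^{-1}(\bar x_i-\mu_i)\Big],
\]
so $V$ has compact sublevel sets. Since $\nu_i/\nu\ge1$, $V$ is self-concordant.

The unrestricted maximum of the log-likelihood is $\frac12\sum n_iU_i$ plus a constant. For $\vartheta\in\mathcal H$ we have $\langle\vartheta,Y\rangle=\langle\theta_0,Y\rangle+\langle\vartheta-\theta_0,T\rangle$. So the supremum over $\mathcal H$ is $\langle\theta_0,Y\rangle$ plus a function of $T$. Therefore, on $\Omega_t$,
\begin{equation}\label{Dform}
D=\sum_in_iU_i-2\langle\theta_0,y\rangle+\text{constant}.
\end{equation}
This function has finite, positive variance under (\ref{cond}), and
\[
\nu\omega_-V''\preceq D''\preceq\nu\omega_+V'' .
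\]
Theorem \ref{t4}(i) with $A=\nu\omega_+$ gives (\ref{b1}). Theorem \ref{t4}(iii) with $a=\nu\omega_-$ gives $\sigma_\theta(t)\ge c\,\omega_-\min(f,\nu)^{1/2}$, and (\ref{b2}) follows. \qed

\subsection{Proofs of Theorems \ref{t2} and \ref{t3}}\label{p23}

Let $k=1$ and $\theta\in\mathcal H=L$, and take $\theta_0=0$. Then $\langle\theta,y\rangle$ is constant on $\Omega_t$. Let $y_*$ be the minimizer of $U_1$ on $\Omega_t$, and let $M_*$ be the corresponding matrix $M_1$. The gradient of $nU_1/2$ is the unrestricted maximum likelihood estimate of $\theta$. At $y_*$ this gradient lies in $L$, so $D(y_*)=0$.

Put $A=M_*^{-1/2}M_1M_*^{-1/2}-I$. This matrix varies in an $f$-dimensional subspace $\mathcal M\subset{\rm Sym}_{p+1}$. By the minimizing property of $y_*$, all matrices in $\mathcal M$ have trace zero. Let $a_j$ be the eigenvalues of $A$. By (\ref{cond}) and (\ref{Dform}), $A$ has density proportional to $e^{-\beta V}$, where
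\[
V=-\log\det(I+A)=\sum_j\big(a_j-\log(1+a_j)\big),\qquad \beta=\frac\nu2,\qquad \frac\nu nD=2\beta V .
\]
In this subsection $\|\cdot\|$ is the ordinary Hilbert--Schmidt norm, and $r=\|A\|$.

\begin{lemma}\label{fixed}
If $f$ is fixed and $\beta\to\infty$, then $2\beta V$ converges to $\chi_f^2$ in distribution and in all moments, for any choice of $p$ and $\mathcal M$.
\end{lemma}

\noindent\textbf{Proof.} We have $|V-r^2/2|\le r^3$ for $r\le1/2$. Also
\[
V=\sum_ja_j^2\int_0^1\frac{u\,du}{1+ua_j}\ge r^2\int_0^1\frac{u\,du}{1+ur}.
\]
Write $A=x/\sqrt\beta$ and identify $\mathcal M$ with $\R^f$. Then $\beta V\to\|x\|^2/2$ locally uniformly, and $\beta V\ge\|x\|-\log(1+\|x\|)$ for $\beta\ge1$. The lemma follows by dominated convergence. \qed

\begin{lemma}\label{mom}
Let $h=\min(f,p)$. If $f\le\beta/400$ and $\beta\ge C$, then
\[
|E(2\beta V)-f|\le Chf/\beta\qquad\text{and}\qquad|\Var(2\beta V)-2f|\le Cf\sqrt{h/\beta}.
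\]
\end{lemma}

\noindent\textbf{Proof.} Let $B=A(I+A)^{-1}$, with eigenvalues $b_j=a_j/(1+a_j)$. Note that $A-B=AB$, and that $V'[\xi]=\tr(B\xi)$ for $\xi\in\mathcal M$. Put
\[
y=\sum a_jb_j\ge0,\qquad z=\|B\|,\qquad u=\sum(a_j^4+b_j^4).
\]
Then $\|AB\|^2\le u$. Since $a_j^2=a_jb_j(1+a_j)$ and $b_j^2=a_jb_j(1-b_j)$, we have $r^2\le y(1+r)$ and $z^2\le y(1+z)$. So both $r^2$ and $z^2$ are at most $2y+y^2$.

We use the integration by parts formula
\begin{equation}\label{ibp2}
\beta E\tr(B\xi)=E\dv\xi
\end{equation}
for $\mathcal M$-valued fields $\xi$. The density vanishes like $\det(I+A)^\beta$ at the boundary of its bounded support. So (\ref{ibp2}) is valid for polynomial fields, and for $\xi=y^jA$ with $j\le\beta-1$. The derivative of $y$ in the direction $A$ is $y+z^2$. The latter fields therefore give
\begin{equation}\label{ymom}
\beta Ey=f,\qquad \Var(\beta y)=f+\beta Ez^2,\qquad(\beta-j)Ey^{j+1}\le(f+3j)Ey^j .
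\end{equation}
In particular $Er^2+Ez^2\le Cf/\beta$. Also $Ey^j\le80^{-j}$ for $j=\lfloor\beta/400\rfloor$, and hence
\begin{equation}\label{tail}
E\big[y^4;\ y>1/40\big]\le2^{-j}\le C/\beta^2 .
\end{equation}

Let $\Pi$ be the orthogonal projection on $\mathcal M$. Let $E_1,\dots,E_f$ be an orthonormal basis of $\mathcal M$, and put $Q=\sum E_i^2$. Then $\tr Q=f$. Completing the basis to one of ${\rm Sym}_{p+1}$ shows that $Q\preceq\frac{p+2}2I$. Thus $Q\preceq2hI$ and $\|Q\|^2\le2hf$.

Take $\xi=\Pi(A^3)$ in (\ref{ibp2}). Its divergence is
\[
\sum_i\big[2\tr(E_i^2A^2)+\tr(E_iAE_iA)\big]\le3\tr(QA^2)\le6hr^2 .
\]
Also $\tr(B\xi)\ge\tr A^4-\|AB\|\,\|A^3\|$. If $y\le1/40$, then $r\le1/4$, and this lower bound is at least $\frac23\tr A^4\ge cu$. If $y>1/40$, then $|\tr(B\xi)|+u\le Cy^4$. With (\ref{tail}) we conclude that
\begin{equation}\label{u}
Eu\le Chf/\beta^2 .
\end{equation}

Next, $2V-y=\sum_j\big(a_j+b_j-2\log(1+a_j)\big)$, which differs from $\frac13\tr A^3$ by at most $Cu$. Taking $\xi=\Pi(A^2)$ in (\ref{ibp2}) gives
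\[
|\beta E\tr A^3-2E\tr(QA)|\le\beta Eu .
\]
The constant field $\xi=\Pi Q$ gives $E\tr(B\,\Pi Q)=0$. Hence
\[
|E\tr(QA)|=|E\tr(AB\,\Pi Q)|\le\|Q\|(Eu)^{1/2}\le Chf/\beta .
\]
Since $\beta Ey=f$, these bounds prove the first assertion.

The derivative of $2V-y$ in a direction $\xi$ is $\tr(B^2\xi)$. In the metric $V''$ it has norm at most $\|(I+A)B^2\|=\|AB\|$. By (F4) and (\ref{u}),
\[
\Var(2\beta V-\beta y)\le\beta Eu\le Chf/\beta .
\]
Finally, $|z^2-y|=|\sum a_jb_j^2|\le z\|AB\|$. So (\ref{ymom}) and (\ref{u}) give $|\Var(\beta y)-2f|\le Cf\sqrt{h/\beta}$. The second assertion follows. \qed

\noindent\textbf{Proof of Theorem \ref{t2}.} By passing to subsequences we may assume that $f$ is constant or $f\to\infty$. In the first case, Lemma \ref{fixed} gives $\nu D/n\to\chi_f^2$, $\nu a/n\to1$ and $b\to f$.

In the second case, $(D-m_0)/\sigma_0\to N(0,1)$ by Theorem \ref{t1}. Since $D\ge0$, this forces $m_0/\sigma_0\to\infty$, that is, $b\to\infty$. So $a\chi_b^2$ is asymptotically normal too, and it has the same mean and variance as $D$. \qed

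\noindent\textbf{Proof of Theorem \ref{t3}.} It is enough to prove the conditional statements for every sequence $t$, since they then hold uniformly in $t$ and can be integrated. As $f\le2p^2$, the condition in (i) implies $f=o(\nu)$. If $f$ is constant, (i) is Lemma \ref{fixed}. If $f\to\infty$, Lemma \ref{mom} shows that $\nu D/n$ has mean $f+o(\sqrt f)$ and variance $(2+o(1))f$. Then (i) follows from Theorem \ref{t1}.

The condition in (ii) implies that in (i). It also implies $(n/\nu-1)\sqrt f\to0$, and so $d_{\rm K}(\frac n\nu\chi_f^2,\chi_f^2)\to0$. This proves (ii). \qed

\subsection{Proof of Proposition \ref{pr}}

Let $S_{11}$, $S_{22}$ and $S_3$ be the diagonal blocks of $S$. We have
\[
D/n=\min_K\{\tr(KS)-\log\det K\}-p-\log\det S,
\]
where $K$ ranges over the positive definite matrices of the form (\ref{bad}). Lagrange duality for the constraint $\tr K_3-4k_1-4k_2=m-8$ gives
\[
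D/n=\max_\lambda\big\{\log(S_{11}-4\lambda)+\log(S_{22}-4\lambda)+h(\lambda)\big\}-\log\det S,
\]
where $h(\lambda)=\log\det(S_3+\lambda I)-\lambda(m-8)$. Here $\lambda$ ranges over the interval $(-\lambda_{\min}(S_3),\lambda_0)$, with
\[
\lambda_0=\tfrac14\min(S_{11},S_{22})=\tfrac14+O_P(n^{-1/2}).
\]

By the Marchenko--Pastur law with ratio $1/2$, $m^{-1}\tr(S_3+I/4)^{-1}$ converges in probability to the positive root of $1/s=1/4+1/(1+s/2)$. This root is $\sqrt{17}-3$. The function $h'/m$ is uniformly Lipschitz near $1/4$. So $h'(\lambda)/m\to c_0=\sqrt{17}-4>0$ in probability, uniformly on shrinking neighborhoods of $1/4$.

Since $h$ is concave, with probability tending to one it is increasing on the whole interval. The two logarithms are bounded above by $O_P(1)$, and $\lambda=\lambda_0-1/n$ is admissible. Hence the maximum is $h(\lambda_0)+O_P(\log n)$, and
\[
D/n=h(1/4)-\log\det S+c_0m(\lambda_0-1/4)+o_P(\sqrt n).
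\]
By the CLT of Bai and Silverstein (2004) for linear spectral statistics, $h(1/4)$ and $\log\det S$ differ from deterministic sequences by $O_P(1)$. Finally, $\sqrt n(S_{11}-1,S_{22}-1)$ converges in distribution to $\sqrt2(G_1,G_2)$. The proposition follows with $c_1=c_0\sqrt2/8$. \qed

\subsection{Appendix}

\noindent\textbf{Proof of Lemma \ref{poisson}.} In this proof constants may depend on $V$, $\beta$, $d$ and the orders of derivatives and moments, but not on the point $x$. Assume $EH=0$.

Let $P_t$ be the symmetric Markov semigroup associated with the closure of the form $E|u'|^2$ on $C_c^\infty(\Omega)\subset L^2(\pi)$. The cutoffs $\chi(V/r)$ show that the constants belong to the domain and have zero energy. By (F4), $\|P_tH\|_2\le e^{-\beta t}\|H\|_2$. Since $P_t$ is a contraction of every $L^q$, H\"older's inequality shows that $\|P_tH\|_q$ decays exponentially for every $q<\infty$. So $u=\int_0^\infty P_tH\,dt$ lies in every $L^q$. It is a weak solution of the elliptic equation
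\[
\delta(g^{-1}u')=H,
\]
and is therefore smooth.

We next check that $u$ is tame. Fix $x$, choose coordinates with $g(x)=I$, and let $B_x=\{y:|y-x|_x<1/4\}$. By (F2) and the regularity of $V$, the equation is uniformly elliptic on $B_x$, and each derivative of its coefficients is bounded there, uniformly in $x$. Interior Sobolev estimates and the Sobolev embedding (Gilbarg and Trudinger, 2001, Chapters 7 and 8) give the following. For each $j$ there is $j'$ such that, for $q\ge2$ and in the original coordinates,
\[
|u^{(j)}(x)|_x^q\le C\sqrt{\det g(x)}\int_{B_x}\psi(y)\,dy,\qquad \psi=|u|^q+\sum_{i\le j'}|H^{(i)}|^q .
\]
If $y\in B_x$, then $e^{-\beta V(x)}\le Ce^{-\beta V(y)}$, $\det g(x)\le C\det g(y)$ and $|x-y|_y<1/3$. The set of $x$ satisfying the last inequality has volume $C/\sqrt{\det g(y)}$. By Fubini's theorem, $E|u^{(j)}|^q\le CE\psi<\infty$. So $u$ is tame.

Put $\eta=g^{-1}u'$. It is tame, and $\delta\eta=H$. Differentiating $g\eta=u'$ gives $g\nabla\eta=u''-V'''[\eta,\cdot,\cdot]$, which is symmetric. Consequently $\tr(\nabla\eta)^2=\|\nabla\eta\|^2$, and (\ref{energy}) follows from (\ref{iso}). \qed

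\section*{References}
\begin{list}{}{\leftmargin=2em\itemindent=-2em\itemsep=0pt}\small
\item Bai, Z., Jiang, D., Yao, J.-F. and Zheng, S. (2009). Corrections to LRT on large-dimensional covariance matrix by RMT. \emph{Ann. Statist.} 37, 3822--3840.
\item Bai, Z. and Silverstein, J. W. (2004). CLT for linear spectral statistics of large-dimensional sample covariance matrices. \emph{Ann. Probab.} 32, 553--605.
\item Borell, C. (1974). Convex measures on locally convex spaces. \emph{Ark. Mat.} 12, 239--252.
\item Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems. \emph{J. Funct. Anal.} 22, 366--389.
\item Bubeck, S. and Eldan, R. (2019). The entropic barrier: exponential families, log-concave geometry, and self-concordance. \emph{Math. Oper. Res.} 44, 264--276.
\item Caffarelli, L. A. (2000). Monotonicity properties of optimal transportation and the FKG and related inequalities. \emph{Comm. Math. Phys.} 214, 547--563.
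\item Chatterjee, S. (2009). Fluctuations of eigenvalues and second order Poincar\'e inequalities. \emph{Probab. Theory Related Fields} 143, 1--40.
\item Chen, H. and Jiang, T. (2018). A study of two high-dimensional likelihood ratio tests under alternative hypotheses. \emph{Random Matrices Theory Appl.} 7.
\item Davison, A. C., Fraser, D. A. S., Reid, N. and Sartori, N. (2014). Accurate directional inference for vector parameters in linear exponential families. \emph{J. Amer. Statist. Assoc.} 109, 302--314.
\item Dempster, A. P. (1972). Covariance selection. \emph{Biometrics} 28, 157--175.
\item Dette, H. and D\"ornemann, N. (2020). Likelihood ratio tests for many groups in high dimensions. \emph{J. Multivariate Anal.} 178.
\item Di Caterina, C., Reid, N. and Sartori, N. (2021). Directional tests in Gaussian graphical models. arXiv:2103.15394.
\item Gilbarg, D. and Trudinger, N. S. (2001). \emph{Elliptic Partial Differential Equations of Second Order}. Springer.
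\item He, Y., Meng, B., Zeng, Z. and Xu, G. (2021). On the phase transition of Wilks' phenomenon. \emph{Biometrika} 108, 741--748.
\item Helffer, B. and Sj\"ostrand, J. (1994). On the correlation for Kac-like models in the convex case. \emph{J. Stat. Phys.} 74, 349--409.
\item H{\o}jsgaard, S. and Lauritzen, S. L. (2008). Graphical Gaussian models with edge and vertex symmetries. \emph{J. R. Stat. Soc. Ser. B} 70, 1005--1027.
\item Huang, C., Di Caterina, C. and Sartori, N. (2022). Directional testing for high-dimensional multivariate normal distributions. \emph{Electron. J. Stat.} 16.
\item Jiang, D., Jiang, T. and Yang, F. (2012). Likelihood ratio tests for covariance matrices of high-dimensional normal distributions. \emph{J. Statist. Plann. Inference} 142, 2241--2256.
\item Jiang, T. and Qi, Y. (2015). Likelihood ratio tests for high-dimensional normal distributions. \emph{Scand. J. Stat.} 42, 988--1009.
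\item Jiang, T. and Yang, F. (2013). Central limit theorems for classical likelihood ratio tests for high-dimensional normal distributions. \emph{Ann. Statist.} 41, 2029--2074.
\item Katsevich, A. (2023). Tight bounds on the Laplace approximation accuracy in high dimensions. arXiv:2305.17604.
\item Klartag, B. (2007). A central limit theorem for convex sets. \emph{Invent. Math.} 168, 91--131.
\item Kolesnikov, A. V. (2014). Hessian metrics, $CD(K,N)$-spaces, and optimal transportation of log-concave measures. \emph{Discrete Contin. Dyn. Syst.} 34, 1511--1532.
\item Lauritzen, S. L. (1996). \emph{Graphical Models}. Oxford University Press.
\item Lin, X. et al.\ (2023). Goodness-of-fit tests for high-dimensional Gaussian graphical models via exchangeable sampling. arXiv:2312.01815.
\item Lov\'asz, L. and Vempala, S. (2007). The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30, 307--358.
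\item Nesterov, Y. (2004). \emph{Introductory Lectures on Convex Optimization}. Kluwer.
\item Nesterov, Y. and Nemirovskii, A. (1994). \emph{Interior-Point Polynomial Algorithms in Convex Programming}. SIAM.
\item Nourdin, I. and Peccati, G. (2012). \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press.
\item Porteous, B. T. (1989). Stochastic inequalities relating a class of log-likelihood ratio statistics to their asymptotic $\chi^2$ distribution. \emph{Ann. Statist.} 17, 1723--1734.
\item Portnoy, S. (1988). Asymptotic behavior of likelihood methods for exponential families when the number of parameters tends to infinity. \emph{Ann. Statist.} 16, 356--366.
\item Qi, Y., Wang, F. and Zhang, L. (2019). Limiting distributions of likelihood ratio test for independence of components for high-dimensional normal vectors. \emph{Ann. Inst. Statist. Math.} 71, 911--946.
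\item Sur, P., Chen, Y. and Cand\`es, E. J. (2019). The likelihood ratio test in high-dimensional logistic regression is asymptotically a rescaled chi-square. \emph{Probab. Theory Related Fields} 175, 487--558.
\item Wilks, S. S. (1938). The large-sample distribution of the likelihood ratio for testing composite hypotheses. \emph{Ann. Math. Statist.} 9, 60--62.
\item Zhao, H. (2026). On the log determinant of sample correlation matrices under Gaussianity. arXiv:2608.00565.
\end{list}

\end{document}
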